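\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\id}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\fC}{\mathfrak C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}

\title{$\mathfrak C$-spaces and bounded Killing tensors on manifolds without focal points}
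\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
J.~Berndt and L.~Vanhecke called a Riemannian manifold a $\fC$-space if the eigenvalues of its Jacobi operators are constant along geodesics. It is not known whether such spaces are locally homogeneous. We prove that a complete $\fC$-space without focal points, in particular one of nonpositive curvature, is locally symmetric, unless a de Rham factor of its universal cover is a $16$-dimensional counterexample to the Osserman conjecture with at least three distinct eigenvalues. No compactness, homogeneity or curvature bound is assumed. If the eigenvalues of the derivatives of the Jacobi operators are also constant along geodesics, then there is no exception. The proof shows that the curvature of such a space is automatically bounded, and that bounded Killing tensors are parallel in the absence of focal points.
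\end{abstract}
\maketitle

\section{Introduction}

Along a geodesic of a locally symmetric space, the Jacobi operator has constant eigenvalues and parallel eigenspaces. J.~Berndt and L.~Vanhecke \cite{BV} studied these two properties separately, and named the manifolds having the first one \emph{$\fC$-spaces}. Naturally reductive spaces, geodesic orbit spaces and generalized Heisenberg groups belong to this class, see \cite{BV}, \cite{BTV}. The basic open problem about $\fC$-spaces is whether all of them are locally homogeneous. By the classification in \cite{BV}, this is so in dimensions $2$ and $3$.

Special $\fC$-spaces are the \emph{Osserman manifolds}, in which the Jacobi operators of all unit vectors have the same spectrum. The Osserman conjecture claims that they are flat or locally symmetric of rank one. It was proved by Q.-S.~Chi \cite{Chi} and Y.~Nikolayevsky \cite{N8}, \cite{N} in every dimension except $16$. In dimension $16$, it is known if no eigenvalue has multiplicity $7$, $8$ or $9$ \cite{N16}, and also if there are two eigenvalues whose multiplicities are not $7$ and $8$ \cite{N2}.

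In nonpositive curvature one expects all $\fC$-spaces to be locally symmetric. The earlier results in this direction use either homogeneity or compactness. A Damek--Ricci space is a $\fC$-space only if it is symmetric \cite{BTV}, and M.~J.~Druetta \cite{Druetta} studied the question for solvable groups of Iwasawa type. For a compact manifold of nonpositive curvature, the integral formulas of N.~S.~Dairbekov and V.~A.~Sharafutdinov \cite{DS} and of K.~Heil, A.~Moroianu, and U.~Semmelmann \cite{HMS} show that Killing tensors are parallel. Together with the holonomy theorem of Berger and Simons, this reduces the question to the Osserman conjecture. The statement on Killing tensors fails for noncompact manifolds, already for the hyperbolic plane.

In this paper we remove both homogeneity and compactness, and replace nonpositive curvature by the weaker assumption that there are no focal points. Theorem \ref{thm:main} says that such a complete manifold is a $\fC$-space if and only if each de Rham factor of its universal cover is symmetric or Osserman. In particular, a complete $\fC$-space without focal points is locally symmetric whenever it has no irreducible factor of dimension $16$.

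We do not exclude the $16$-dimensional case completely. It is a case of the Osserman conjecture itself, and we show only that an exceptional factor must have at least three distinct eigenvalues. The exception disappears if the derivatives of the Jacobi operators also have constant eigenvalues along geodesics (Theorem \ref{thm:szabo}). The homogeneity problem for arbitrary $\fC$-spaces remains open, and so does the following intermediate question.

\begin{question}
Does Theorem \ref{thm:main} hold for complete manifolds without conjugate points?
\end{question}

The proofs rest on Theorem \ref{thm:killing}, which characterizes the parallel Killing tensors as the bounded ones by an argument along single geodesics. To apply it, we need a bound on the curvature. This is obtained in two steps: first we show that the Ricci tensor is bounded, hence parallel, and then that the curvature tensor has constant length.

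\section{Notations}

Manifolds are smooth and connected. For a Riemannian manifold $(M,\langle\,,\rangle)$ of dimension $n$, we write $\nabla$, $R$, $\rho$, and $\tau$ for the Levi-Civita connection, the curvature tensor, the Ricci tensor, and the scalar curvature, and $SM$ for the unit tangent bundle. We put $R(\bx,\by,\bu,\bw)=\langle R(\bx,\by)\bu,\bw\rangle$. The \emph{Jacobi operator} of a tangent vector $\bv$ and its derivative are the symmetric operators
\[
R_{\bv}=R(\,\cdot\,,\bv)\bv,\qquad R'_{\bv}=(\nabla_{\bv}R)(\,\cdot\,,\bv)\bv .
\]
The sign of $R$ is chosen so that Jacobi fields along a geodesic $\gamma$ satisfy $Y''+R_{\gamma'}Y=0$. When we count the eigenvalues of $R_{\bv}$, we restrict it to $\bv^{\perp}$.

A complete manifold has \emph{no focal points} if $\langle Y(t),Y'(t)\rangle>0$ for $t>0$ whenever $Y$ is a nonzero Jacobi field with $Y(0)=0$. Nonpositive curvature implies this property, and this property implies that there are no conjugate points.

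A symmetric tensor field $F$ of order $k$ will be identified with the function $F(\bv)=F(\bv,\dots,\bv)$ on $TM$. Its vertical and horizontal gradients are defined by
\[
\langle \grad^vF(\bv),\bw\rangle=kF(\bw,\bv,\dots,\bv),\qquad
\langle \grad^hF(\bv),\bw\rangle=(\nabla_{\bw}F)(\bv).
\]
We call $F$ a \emph{Killing tensor} if $F(\gamma'(t))$ is constant for every geodesic $\gamma$, or equivalently, if $(\nabla_{\bv}F)(\bv)=0$ for all $\bv$. We call it \emph{bounded} if it is bounded on $SM$. By polarization, this is equivalent to the boundedness of its pointwise tensor norm.

For $k\geq1$, the function
\[
P_k(\bv)=\tr R_{\bv}^{\,k}
\]
is a symmetric tensor field of order $2k$, and $P_1=\rho$. The manifold is \emph{$k$-stein} if $P_1,\dots,P_k$ are constant on $SM$.

By the \emph{factors} of a complete manifold we mean the Euclidean factor and the irreducible factors in the de Rham decomposition of its universal cover.

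\section{Bounded Killing tensors on manifolds without focal points}

The two lemmas of this section are classical in substance. The first is the fact that a first integral of a Hamiltonian system gives a solution of the variational equation. For the second, see J.-H.~Eschenburg \cite{Eschenburg} and M.~S.~Goto \cite{Goto}. We include the proofs, because it is essential for us that they use no curvature bound.

\begin{lemma}\label{lem:jacobi}
If $F$ is a Killing tensor and $\gamma$ is a geodesic, then $J=\grad^vF(\gamma')$ is a Jacobi field, and $J'=-\grad^hF(\gamma')$.
\end{lemma}

\begin{proof}
Let $k$ be the order of $F$. Differentiating the identity $(\nabla_{\bv}F)(\bv)=0$ with respect to $\bv$ in the direction $\bw$, we get
\[
(\nabla_{\bw}F)(\bv)+k(\nabla_{\bv}F)(\bw,\bv,\dots,\bv)=0,
\]
which is the formula for $J'$. Let $Y$ be any Jacobi field along $\gamma$, and represent it by a variation $\gamma_s$ through geodesics. Then
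\[
\partial_s\big|_{s=0}F(\gamma_s'(t))=\langle \grad^hF(\gamma'),Y\rangle+\langle \grad^vF(\gamma'),Y'\rangle=\langle J,Y'\rangle-\langle J',Y\rangle
\]
does not depend on $t$. Its derivative is $-\langle J''+R_{\gamma'}J,Y\rangle$. As the value of $Y$ can be prescribed at any given time, $J$ is a Jacobi field.
\end{proof}

Let $\gamma\colon\mathbb R\to M$ be a geodesic of a complete manifold without focal points. On the space of compactly supported, continuous, piecewise smooth vector fields along $\gamma|_{(-\infty,0]}$, with no condition at $0$, consider the index form
\[
I(V,W)=\int_{-\infty}^0\big(\langle V',W'\rangle-\langle R_{\gamma'}V,W\rangle\big)\id t .
\]
This form is positive semidefinite. Indeed, if $W$ vanishes on $(-\infty,-T]$ and $Y$ is the Jacobi field with $Y(-T)=0$ and $Y(0)=W(0)$, then the index lemma gives
\begin{equation}\label{eq:index}
I(W,W)\geq\langle Y(0),Y'(0)\rangle\geq0 .
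\end{equation}
We shall use the cutoff functions $\varphi_T(t)=\max\{0,1+t/T\}$ for $T>0$.

\begin{lemma}\label{lem:bounded}
In a complete manifold without focal points, a Jacobi field which is bounded on $\mathbb R$ is parallel.
\end{lemma}

\begin{proof}
Let $J$ be a Jacobi field with $\|J\|\leq C$. Since the parameter can be shifted, it is enough to prove $J'(0)=0$. Reversing the geodesic if necessary, we may assume that $\langle J(0),J'(0)\rangle\leq0$. Integration by parts and the Jacobi equation give
\begin{equation}\label{eq:parts}
I(\varphi_TJ,W)=\langle J'(0),W(0)\rangle+\frac1T\int_{-T}^0\big(\langle J,W'\rangle-\langle J',W\rangle\big)\id t .
\end{equation}
For $W=\varphi_TJ$, this yields
\[
0\leq I(\varphi_TJ,\varphi_TJ)=\langle J'(0),J(0)\rangle+\frac1{T^2}\int_{-T}^0\|J\|^2\id t\leq\frac{C^2}{T}.
\]
By the Cauchy--Schwarz inequality for $I$, the left hand side of \eqref{eq:parts} tends to $0$ as $T\to\infty$ for every fixed $W$. The right hand side tends to $\langle J'(0),W(0)\rangle$, because $W$ has compact support. Since $W(0)$ is arbitrary, $J'(0)=0$.
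\end{proof}

\begin{theorem}\label{thm:killing}
For a Killing tensor $F$ on a complete manifold $M$ without focal points, the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $F$ is bounded.
\item $F$ is parallel.
\end{enumerate}
If $M$ is simply connected, irreducible, and not symmetric, then they are also equivalent to
\begin{enumerate}[label=(\roman*),start=3]
\item $F$ is constant on $SM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both $(ii)$ and $(iii)$ clearly imply $(i)$. If $F$ is bounded, then the Jacobi field $\grad^vF(\gamma')$ of Lemma \ref{lem:jacobi} is bounded along every geodesic $\gamma$. By Lemma \ref{lem:bounded}, its derivative $-\grad^hF(\gamma')$ vanishes. Thus $(\nabla_{\bw}F)(\bv)=0$ for all $\bv$ and $\bw$, and $(ii)$ follows by polarization.

By the theorem of Berger and Simons \cite{Simons}, the holonomy group of a complete, simply connected, irreducible, nonsymmetric manifold acts transitively on the unit sphere. A parallel tensor field is invariant under parallel transport, so in this case $(ii)$ implies $(iii)$.
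\end{proof}

\section{$\mathfrak C$-spaces without focal points}

\begin{definition}
A Riemannian manifold is a \emph{$\fC$-space} if the eigenvalues of $R_{\gamma'(t)}$ are independent of $t$ for every geodesic $\gamma$, that is, if all the $P_k$ are Killing tensors. It is an \emph{Osserman manifold} if all the $P_k$ are constant on $SM$.
\end{definition}

The requirements that $P_1$ and $P_2$ be Killing tensors are known as the Ledger conditions $L_3$ and $L_5$. We first show that these two conditions already force the curvature to be bounded.

\begin{lemma}\label{lem:ricci}
If $M$ is complete, has no focal points, and $\rho$ is a Killing tensor, then $\rho$ is parallel.
\end{lemma}

\begin{proof}
Let $\gamma$ be a geodesic and $E_1,\dots,E_n$ a parallel orthonormal frame along it. As $\rho(\gamma',\gamma')$ is constant, \eqref{eq:index} gives
\[
0\leq\sum_{i=1}^nI(\varphi_TE_i,\varphi_TE_i)=\frac nT-\frac T3\,\rho(\gamma',\gamma')
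\]
for all $T>0$. Hence $\rho$ is negative semidefinite.

The trace of the Killing equation is $\mathrm d\tau+2\dv\rho=0$, while $2\dv\rho=\mathrm d\tau$ by the Bianchi identity. So $\tau$ is constant, and the eigenvalues of $\rho$ lie in the interval $[\tau,0]$. Now Theorem \ref{thm:killing} applies to $\rho$.
\end{proof}

The next lemma is local. It is a standard type of consequence of the Ledger conditions.

\begin{lemma}\label{lem:norm}
If $P_2$ is a Killing tensor on an Einstein manifold with $\rho=c\langle\,,\rangle$, $c\in\mathbb R$, then $\|R\|$ is constant and $\|\nabla R\|$ is bounded.
\end{lemma}

\begin{proof}
We use an orthonormal basis and sum over repeated indices. Write $P=P_2$, $Q_{ik}=P_{ikjj}$, and $\dot R_{ik}=R_{iabd}R_{kabd}$. Contracting the polarized Killing equation of $P$ twice, we obtain
\begin{equation}\label{eq:trace}
\mathrm d(\tr Q)+4\dv Q=0 .
\end{equation}

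To compute $Q$, apply the Euclidean Laplacian of the tangent space to the polynomial $P(\bv)=\sum_{a,b}R_{a\bv\bv b}^2$. This gives
\[
12\,Q(\bv,\bv)=2\sum_{a,b,i}\big(R_{ai\bv b}+R_{bi\bv a}\big)^2+4R_{a\bv\bv b}\,\rho_{ab}=6\dot R(\bv,\bv)+4c^2\|\bv\|^2,
\]
where we used that $R_{ai\bv b}R_{bi\bv a}=\frac12\dot R(\bv,\bv)$ by the first Bianchi identity.

In an Einstein manifold $\nabla_iR_{iabd}=0$, so by the second Bianchi identity
\[
\nabla_i\dot R_{ik}=\frac12R_{iabd}\big(\nabla_iR_{kabd}-\nabla_aR_{kibd}\big)=\frac12R_{iabd}\nabla_kR_{iabd}=\frac14\nabla_k\|R\|^2 .
\]
Since $\tr\dot R=\|R\|^2$, equation \eqref{eq:trace} becomes $\mathrm d\|R\|^2=0$.

Finally, the rough Laplacian $\nabla_i\nabla_iR$ of the curvature tensor of an Einstein manifold is a universal quadratic expression in $R$. Therefore
\[
0=\tfrac12\nabla_i\nabla_i\|R\|^2=\|\nabla R\|^2+\langle\nabla_i\nabla_iR,R\rangle
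\]
implies $\|\nabla R\|^2\leq C_n\|R\|^3$, with a constant $C_n$ depending only on the dimension.
\end{proof}

\begin{theorem}\label{thm:stein}
Let $M$ be a complete manifold without focal points, and let $k\geq2$. Then the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $P_1,\dots,P_k$ are Killing tensors.
\item $P_1,\dots,P_k$ are parallel.
\item Every factor of $M$ is symmetric or $k$-stein.
\end{enumerate}
\end{theorem}

\begin{proof}
The Jacobi operators of a Riemannian product are the direct sums of those of the factors, so $P_j$ is the sum of the corresponding tensors of the factors. This proves $(iii)\Longrightarrow(ii)$, and $(ii)\Longrightarrow(i)$ is obvious.

Assume $(i)$, and let $N$ be a nonsymmetric factor. Then $N$ is complete, simply connected, and irreducible. It has no focal points and satisfies $(i)$. By Lemma \ref{lem:ricci} and irreducibility, $N$ is an Einstein manifold, and by Lemma \ref{lem:norm}, its curvature tensor has constant length. Consequently, the Killing tensors $P_1,\dots,P_k$ of $N$ are bounded. By Theorem \ref{thm:killing}, they are constant on $SN$.
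\end{proof}

The following local lemma narrows down the $16$-dimensional case. It is contained in \cite{N2} unless the multiplicities are $7$ and $8$. The proof below works for all multiplicities.

\begin{lemma}\label{lem:two}
An Osserman manifold whose Jacobi operators have exactly two distinct eigenvalues is locally symmetric.
\end{lemma}

\begin{proof}
Denote the eigenvalues by $\lambda\neq\mu$. For a unit vector $\bv$, let $E_\lambda(\bv),E_\mu(\bv)\subset\bv^\perp$ be the eigenspaces. They depend smoothly on $\bv\in SM$. Fix $\bv$, omit it from the notation of the eigenspaces, and put
\[
S(\bu;\bx,\by)=R(\bx,\bu,\bv,\by)+R(\bx,\bv,\bu,\by).
\]
This is the derivative of $\langle R_{\bv}\bx,\by\rangle$ with respect to $\bv$ in the direction $\bu$. It is symmetric in $\bx$ and $\by$, and $S(\bu;\bu,\bu)=0$, so
\begin{equation}\label{eq:cyclic}
S(\bu;\bx,\by)+S(\bx;\by,\bu)+S(\by;\bu,\bx)=0 .
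\end{equation}
The derivative of an isospectral family of symmetric operators vanishes, as a bilinear form, on each eigenspace. Moving $\bv$ on the unit sphere and by parallel transport, we see that if $\bx$ and $\by$ lie in the same eigenspace, then
\begin{equation}\label{eq:diag}
S(\bu;\bx,\by)=0\quad\text{for }\bu\perp\bv,\qquad\text{and}\qquad(\nabla_{\bw}R)(\bx,\bv,\bv,\by)=0\quad\text{for all }\bw .
\end{equation}
In particular, $R'_{\bv}$ maps $E_\lambda$ into $E_\mu$ and $E_\mu$ into $E_\lambda$. Suppose that $R'_{\bv}\neq0$. Then there are unit vectors $\ba\in E_\lambda$, $\bb\in E_\mu$ and a number $s>0$ such that
\[
R'_{\bv}\ba=s\bb,\qquad R'_{\bv}\bb=s\ba .
\]

We claim that $S(\bu;\ba,\bb)=0$ for all $\bu\perp\bv$. By symmetry, it is enough to consider $\bu\in E_\lambda$. Choose unit vectors $\bv(t)$ in the same tangent space with $\bv(0)=\bv$, $\bv'(0)=\bu$, and a smooth family $\ba(t)\in E_\lambda(\bv(t))$ with $\ba(0)=\ba$. Differentiating the identity $\langle R'_{\bv(t)}\ba(t),\ba(t)\rangle=0$ gives
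\[
(\nabla_{\bu}R)(\ba,\bv,\bv,\ba)+2(\nabla_{\bv}R)(\ba,\bu,\bv,\ba)+2s\langle\bb,\ba'(0)\rangle=0 .
\]
The first term vanishes by \eqref{eq:diag}. So does the second, since by the second Bianchi identity
\[
(\nabla_{\bv}R)(\ba,\bu,\bv,\ba)=(\nabla_{\bu}R)(\ba,\bv,\bv,\ba)-(\nabla_{\ba}R)(\bu,\bv,\bv,\ba).
\]
Hence $\langle\bb,\ba'(0)\rangle=0$. On the other hand, differentiating $R_{\bv(t)}\ba(t)=\lambda\ba(t)$ shows that $S(\bu;\ba,\bb)=(\lambda-\mu)\langle\bb,\ba'(0)\rangle$. This proves the claim.

Next we show that $S(\ba;\bb,\bu)=0$ for every vector $\bu$. For $\bu\in E_\mu$, this is \eqref{eq:diag}. For $\bu\in E_\lambda$, it follows from \eqref{eq:cyclic}, the claim, and $S(\bb;\bu,\ba)=0$. Finally, $S(\ba;\bb,\bv)=-\langle R_{\bv}\bb,\ba\rangle=0$. Thus the linear term is missing from the expansion
\[
R_{\bv+t\ba}\,\bb=\mu\bb+t^2R_{\ba}\bb .
\]
Let $\bb(t)$ be a continuous family of eigenvectors of $R_{\bv+t\ba}$ with eigenvalue $\mu(1+t^2)$, such that $\bb(0)=\bb$. Take the inner product of the last equation with $\bb(t)$, divide by $t^2$, and let $t\to0$. We obtain $R(\bb,\ba,\ba,\bb)=\mu$. Exchanging the roles of $\ba$ and $\bb$ gives $R(\ba,\bb,\bb,\ba)=\lambda$, which contradicts $\lambda\neq\mu$.

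Therefore $R'_{\bv}=0$ for all $\bv$. As is well known, this implies $\nabla R=0$, see \cite[Ch.~2]{Besse}.
\end{proof}

We are now ready for the main result.

\begin{theorem}\label{thm:main}
For a complete Riemannian manifold $M$ without focal points, the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $M$ is a $\fC$-space.
\item Every nonsymmetric factor of $M$ is a $16$-dimensional Osserman manifold whose Jacobi operators have at least three distinct eigenvalues, one of which has multiplicity $7$, $8$ or $9$.
\end{enumerate}
In particular, if $M$ has no irreducible factor of dimension $16$, then it is a $\fC$-space if and only if it is locally symmetric.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:stein}, applied for all $k$, the manifold $M$ is a $\fC$-space if and only if its nonsymmetric factors are Osserman manifolds. This proves $(ii)\Longrightarrow(i)$.

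Conversely, let $N$ be a nonsymmetric Osserman factor. An Osserman manifold of dimension different from $16$ is locally symmetric by \cite{Chi}, \cite{N8}, and \cite{N}, so $\dim N=16$. By \cite{N16}, one of the eigenvalues has multiplicity $7$, $8$ or $9$. A single eigenvalue would mean constant curvature, and the case of two eigenvalues is excluded by Lemma \ref{lem:two}.
\end{proof}

\begin{corollary}
A complete $\fC$-space of nonpositive sectional curvature is locally symmetric, and hence locally homogeneous, provided that it has no irreducible factor of dimension $16$.
\end{corollary}

The assumption on focal points cannot simply be dropped, as the Heisenberg group with a left invariant metric is a complete, contractible, nonsymmetric $\fC$-space. Nor is it enough to assume $L_3$ and $L_5$, since the nonsymmetric Damek--Ricci spaces are $2$-stein and have nonpositive curvature \cite{BTV}.

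We close with a version that holds in all dimensions.

\begin{theorem}\label{thm:szabo}
A complete Riemannian manifold $M$ without focal points is locally symmetric if and only if the eigenvalues of both $R_{\gamma'(t)}$ and $R'_{\gamma'(t)}$ are independent of $t$ for every geodesic $\gamma$.
\end{theorem}

\begin{proof}
The condition is clearly necessary. Assume that it holds, and suppose that $N$ is a nonsymmetric factor of $M$. The functions $\bv\mapsto\tr(R'_{\bv})^k$ are Killing tensors on $N$, and they are bounded by Lemmas \ref{lem:ricci} and \ref{lem:norm}. By Theorem \ref{thm:killing}, the spectrum of $R'_{\bv}$ is the same for all $\bv\in SN$. Z.~I.~Szab\'o \cite{Szabo} proved that if this spectrum is constant on the unit sphere at a point, then $\nabla R$ vanishes at that point. Hence $N$ is symmetric, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BTV} J.~Berndt, F.~Tricerri, and L.~Vanhecke, \emph{Generalized Heisenberg groups and Damek--Ricci harmonic spaces}, Lecture Notes in Math. 1598, Springer, 1995.

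\bibitem{BV} J.~Berndt and L.~Vanhecke, Two natural generalizations of locally symmetric spaces, \emph{Differential Geom. Appl.} 2 (1992), 57--80.

\bibitem{Besse} A.~L.~Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{Chi} Q.-S.~Chi, A curvature characterization of certain locally rank-one symmetric spaces, \emph{J. Differential Geom.} 28 (1988), 187--202.

\bibitem{DS} N.~S.~Dairbekov and V.~A.~Sharafutdinov, On conformal Killing symmetric tensor fields on Riemannian manifolds, \emph{Siberian Adv. Math.} 21 (2011), 1--41.

\bibitem{Druetta} M.~J.~Druetta, $\fC$-spaces of Iwasawa type and Damek--Ricci spaces, in \emph{Global differential geometry: the mathematical legacy of Alfred Gray}, Contemp. Math. 288, Amer. Math. Soc., 2001.

\bibitem{Eschenburg} J.-H.~Eschenburg, Horospheres and the stable part of the geodesic flow, \emph{Math. Z.} 153 (1977), 237--251.

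\bibitem{Goto} M.~S.~Goto, Manifolds without focal points, \emph{J. Differential Geom.} 13 (1978), 341--359.

\bibitem{HMS} K.~Heil, A.~Moroianu, and U.~Semmelmann, Killing and conformal Killing tensors, \emph{J. Geom. Phys.} 106 (2016), 383--400.

\bibitem{N2} Y.~Nikolayevsky, Two theorems on Osserman manifolds, \emph{Differential Geom. Appl.} 18 (2003), 239--253.

\bibitem{N8} Y.~Nikolayevsky, Osserman manifolds of dimension $8$, \emph{Manuscripta Math.} 115 (2004), 31--53.

\bibitem{N} Y.~Nikolayevsky, Osserman conjecture in dimension $n\neq8,16$, \emph{Math. Ann.} 331 (2005), 505--522.

\bibitem{N16} Y.~Nikolayevsky, On Osserman manifolds of dimension $16$, in \emph{Contemporary geometry and related topics}, Univ. Belgrade, 2006, 379--398.

\bibitem{Simons} J.~Simons, On the transitivity of holonomy systems, \emph{Ann. of Math.} 76 (1962), 213--234.

\bibitem{Szabo} Z.~I.~Szab\'o, A short topological proof for the symmetry of $2$ point homogeneous spaces, \emph{Invent. Math.} 106 (1991), 61--64.

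\end{thebibliography}
\end{document}
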